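\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Restriction of non-lc ideal sheaves]
{Restriction of non-lc ideal sheaves to log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14F18, 14N30.}
\keywords{non-lc ideal sheaves, log canonical centers,
inversion of adjunction, generalized pairs}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\JN}{\mathcal J_{NLC}}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
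\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove the restriction theorem for non-lc ideal sheaves along an
arbitrary union of log canonical centers. There is no assumption on
codimension or normality, and the ambient space may be a generalized
pair. The theorem holds for a one-parameter family of ideals, and we
determine the exact range of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety and $\Delta$ an effective
$\mathbb R$-divisor such that $K_X+\Delta$ is $\mathbb R$-Cartier.
Fujino \cite{F1} attached to $(X,\Delta)$ the {\em non-lc ideal sheaf}
$\JN(X,\Delta)$, whose zero set is the locus where the pair is not log
canonical. His main result is the following.

\begin{thm}[Fujino]\label{fujino}
Assume that $\Delta=S+B$, where $S$ is a normal reduced divisor having no
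component in common with $B$. If $B_S$ is the different, then
$$\JN(X,S+B)|_S=\JN(S,B_S).$$
\end{thm}

The equality of the zero sets in Theorem \ref{fujino} is inversion of
adjunction, which is now known in much greater generality. Kawakita
\cite{Ka} proved it for non-normal divisors. Hacon \cite{H} and
Fujino--Hashizume \cite{FH1} proved it for lc centers of any codimension,
and there are versions for generalized pairs in \cite{Fi} and \cite{HP}.
These theorems are set-theoretic. On the level of ideals,
Fujino--Schwede--Takagi \cite{FST} and Kov\'acs--Schwede \cite{KS} studied
the restriction of the {\em maximal} non-lc ideal $\mathcal J'$ to
divisors. In higher codimension, \cite{FST} contains an analogue in
positive characteristic for normal $F$-pure centers, and Eisenstein
\cite{E} proved a restriction theorem for adjoint and multiplier ideals.

We extend Theorem \ref{fujino} to all lc centers. The normalization $Z$ of
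an lc center carries a b-divisor $\bB$, defined by log canonical
thresholds as in \cite{H} and \cite{FH1}. It reduces to the different in
codimension one. Our main result is as follows; Theorem \ref{main} is the
full statement.

\begin{thm}\label{intro1}
Let $(X,\bD)$ be a pair, or more generally a generalized pair. Let $W$ be
any union of lc centers, with its reduced structure, and let
$\nu\colon Z\to W$ be the normalization. Then
$$\JN(X,\bD)|_W=\cO_W\cap\nu_*\JN(Z,\bB).$$
Moreover, a section of $\nu_*\JN(Z,\bB)$ belongs to $\cO_W$ as soon as it
does so at the generic points of the lc centers contained in $W$.
\end{thm}

Thus $\JN(X,\bD)|_W=\JN(W,\bB)$ whenever $W$ is normal. For non-normal $W$
one might hope for the formula $\JN(X,\bD)\cdot\cO_Z=\JN(Z,\bB)$, but it is
false (Example \ref{ex-node}). We allow real coefficients and an arbitrary
nef part, so no NQC condition is imposed.

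The ideal $\JN$ belongs to a natural family. Let $A_X$ be the log
discrepancy function. For $t>0$, let $\cI_t(X,\bD)$ consist of the regular
functions $g$ with $v(g)+tA_X(v)\geq0$ for all divisorial valuations $v$.
Then $\cI_1=\mathcal J'$, and $\cI_{1+\varepsilon}=\JN$ for
$0<\varepsilon\ll1$.

\begin{thm}\label{intro2}
Fix $t>0$. The equality
$$\cI_t(X,\bD)|_W=\cO_W\cap\nu_*\cI_t(Z,\bB)$$
holds for all generalized pairs and all $W$ if and only if $t>1$. It holds
for all ordinary pairs and all $W$ if and only if $t\geq1$.
\end{thm}

In particular, on generalized pairs the restriction theorem holds for
$\JN$ and fails for $\mathcal J'$. It already fails for a smooth curve on
a normal surface (Example \ref{ex-gen}).

The proof has two parts. The first is an extension theorem for functions
satisfying a strict valuative inequality over the non-lc locus. For
ordinary pairs it comes from the Ambro--Fujino torsion-free theorem, used
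as in \cite{F1}. That theorem is not available for nef parts, so for
generalized pairs we extend across the lc centers one at a time. Here we
adapt ideas from Koll\'ar's theory of sources \cite{Ko} and from the
comparison of discriminants in \cite{FG} and \cite{FH2}. The second part
is an iteration that improves a given extension. It is modelled on
Kawakita's argument \cite{Ka} and on the $L^{2/m}$ extension of
Berndtsson--P\u aun \cite{BP}. Inversion of adjunction is not assumed; it
is obtained on the way.

The paper is organized as follows. Section \ref{sec2} contains the
definitions, the examples, the main theorem, and its consequences. In
Section \ref{sec3} we prove adjunction and the extension theorem for
generalized pairs. That section is not needed for ordinary pairs. Section
\ref{sec4} is an appendix stating the results that we quote.

\subsection{Notation and Conventions}
The base field is $\mathbb C$. Since the main theorem is local, we assume
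that all varieties are quasi-projective.

\begin{notation}
(i) We use the notation of \cite{F1} and \cite{KM} for divisors and pairs,
and write snc for simple normal crossing. A {\em subboundary} is an
$\mathbb R$-divisor with coefficients at most one. A {\em stratum} of a
reduced snc divisor is an irreducible component of an intersection of one
or more of its components. If $(Y,B)$ is snc and $V$ is a stratum of
$B^{=1}$, we write $K_V+B_V=(K_Y+B)|_V$. For an ideal $\cI$ we put
$\cI|_W=\cI\cdot\cO_W$.

(ii) A {\em valuation on} a variety $V$ always means $v=c\cdot\ord_E$,
where $c>0$ and $E$ is a prime divisor over $V$. We put $v(0)=\infty$. The
log discrepancy of $(V,B)$ is $A_{V,B}(v)=c(1+a(E,V,B))$. We write $A_V$
when $B$ is understood.

(iii) Let $h\colon V\to S$ be projective and surjective, and let $(V,B)$ be
sub lc over the generic point of $S$. The restriction to $\mathbb C(S)$ of
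a valuation on $V$ is either trivial or a valuation on $S$. For a valuation
$w$ on $S$ we put
$$A_{V/S}(w)=\inf\{A_{V}(v)\mid v|_{\mathbb C(S)}=w\}.$$
If $w=\ord_P$, this is the log canonical threshold of the pull-back of $P$
over the generic point of $P$. Hence the infimum is a minimum.
\end{notation}

\section{Non-lc Ideal Sheaves and Lc Centers}\label{sec2}

\subsection{Definitions}

We describe generalized pairs by their discrepancies, since nothing else
enters the theorem.

\begin{defn}[Generalized pairs]
A {\em generalized pair} $(X,\bD)$ consists of a normal variety $X$, a
projective resolution $f\colon Y\to X$, and an $\mathbb R$-divisor
$\Delta_Y$ with snc support, such that $-(K_Y+\Delta_Y)$ is $f$-nef and
$\Delta=f_*\Delta_Y$ is effective. We freely replace $(Y,\Delta_Y)$ by a
higher crepant snc model, and $\bD$ denotes the resulting b-divisor. The
pair is {\em ordinary} if $K_Y+\Delta_Y=f^*(K_X+\Delta)$. We put
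$$A_X=A_{Y,\Delta_Y},\qquad
\Sigma=\Nlc(X,\bD)=f(\Supp\Delta_Y^{>1}),\qquad U=X\setminus\Sigma.$$
An {\em lc place} is a prime divisor $T$ over $X$ with $A_X(\ord_T)=0$
whose center is not contained in $\Sigma$. Its center is an {\em lc
center}. There are finitely many lc centers.
\end{defn}

A generalized pair $(X,\Delta+\bM)$ in the sense of \cite{BZ} gives such
data through $K_Y+\Delta_Y+\bM_Y=f^*(K_X+\Delta+\bM_X)$. Conversely, one can
take $\bM_Y=-(K_Y+\Delta_Y)$.

\begin{defn}[Non-lc ideal sheaves]
As in \cite{F1} and \cite{FST}, we put
\begin{align*}
\JN(X,\bD)&=f_*\cO_Y(-\lfloor\Delta_Y\rfloor+\Delta_Y^{=1}),\\
\mathcal J'(X,\bD)&=f_*\cO_Y(\lceil-\Delta_Y+\varepsilon
\Supp\Delta_Y^{\geq1}\rceil)\qquad(0<\varepsilon\ll1).
\end{align*}
For $t>0$, the ideal $\cI_t(X,\bD)\subset\cO_X$ consists of the local
sections $g$ such that $v(g)+tA_X(v)\geq0$ for every valuation $v$ on the
domain of $g$.
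\end{defn}

\begin{lem}\label{basic}
Write $\Delta_Y=\sum d_jD_j$ and $\Gamma=\sum_{d_j>1}(d_j-1)D_j$. Then
$$\cI_t(X,\bD)=f_*\cO_Y(-\lceil t\Gamma\rceil),$$
and the zero set of this ideal is $\Sigma$. For $0<\varepsilon\ll1$ we have
$\cI_{t-\varepsilon}=\cI_t$, $\cI_1=\mathcal J'$, and
$\cI_{1+\varepsilon}=\JN$.
\end{lem}

\begin{proof}
Taking $v=\ord_{D_j}$ gives one inclusion. Since $(Y,\Delta_Y-\Gamma)$ is
sub lc, we have $A_X(v)\geq-v(\Gamma)$ for all $v$, which gives the other.
For $d>1$ we have $\lceil d-1\rceil=\lfloor d-\varepsilon\rfloor$ and
$\lceil(1+\varepsilon)(d-1)\rceil=\lfloor d\rfloor$. The components with
$d_j<0$ are exceptional and do not affect the direct images. The remaining
assertions follow.
\end{proof}

\begin{defn}[Adjunction, cf.~{\cite[Definition 1.3]{FH1}}]
Let $C$ be an lc center. For a valuation $w$ on $C$, we put
$$A_C(w)=\inf_TA_{T/C}(w),$$
where $T$ runs over the lc places with center $C$, each equipped with
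$B_T=(\Delta_Y-T)|_T$ on a model $Y$ containing it. Let $\bB$ be the
b-divisor on the normalization $C^\nu$ whose coefficient at $P$ is
$1-A_C(\ord_P)$. If $W$ is a union of lc centers with normalization $Z$,
we define $\bB$ on each component of $Z$ in this way.
\end{defn}

\begin{thm}\label{adj}
$(C^\nu,\bB)$ is a generalized pair with log discrepancy function $A_C$.
\end{thm}

For ordinary pairs this is contained in \cite[Theorem 1.2]{FH1}. We prove
it in general in Section \ref{sec3}. In particular, Lemma \ref{basic}
applies to $(Z,\bB)$.

\begin{defn}
Let $V$ be a variety over $X$ equipped with a log discrepancy function
$A_V$. We call $g\in\mathbb C(V)$ {\em admissible} if $v(g)+A_V(v)>0$ for
every valuation $v$ on $V$ whose center is mapped into $\Sigma$.

Let $p\colon V\to X$ be projective, with $V$ smooth and
$p(V)\not\subset\Sigma$. We call $(V,B)$ {\em prepared} if $B$ is a
subboundary over $U$, $p^{-1}(\Sigma)$ is a divisor, and
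$p^{-1}(\Sigma)\cup\Supp B$ is snc. Then $F_V$ denotes the sum of the
components of $B^{=1}$ not contained in $p^{-1}(\Sigma)$, and
$$L_V=F_V-\lfloor B\rfloor.$$
\end{defn}

From now on we always choose $(Y,\Delta_Y)$ prepared, and such that every
lc center is the center of an lc place lying on $Y$.

\begin{lem}\label{snc}
Let $(V,B)$ be prepared.
\begin{itemize}
\item[(1)] If $V'$ is a stratum of $F_V$, then $(V',B_{V'})$ is prepared
and $L_{V'}=L_V|_{V'}$.
\item[(2)] Every section of $\cO_V(L_V)$ is admissible.
\item[(3)] An admissible function that is regular over $U$ is a section of
$\cO_V(L_V)$.
\end{itemize}
\end{lem}

\begin{proof}
By the snc condition, no stratum of $F_V$ lies in $p^{-1}(\Sigma)$, and
(1) follows. If $g$ is a section of $\cO_V(L_V)$, then
$$v(g)+A_{V,B}(v)\geq A_{V,\{B\}+F_V}(v).$$
The right hand side is positive unless the center of $v$ is a stratum of
$F_V$. This proves (2). Over $U$ we have $L_V\geq0$. If $P$ is a component
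of $p^{-1}(\Sigma)$ with coefficient $b$ in $B$, then an admissible $g$
satisfies $\ord_Pg>b-1$, that is, $\ord_Pg\geq\lfloor b\rfloor$. This
proves (3).
\end{proof}

\subsection{Examples}

The following examples delimit the possible restriction theorems.

\begin{ex}[Pull-back to the normalization]\label{ex-node}
Let $S\subset X=\mathbb C^3$ be the cone over a plane quartic whose only
singularity is a node. The normalization $C$ of the quartic has genus two,
its hyperplane class $H$ has degree four, and
$S^\nu=\Spec\bigoplus_kH^0(C,kH)$. The exceptional divisor of the blow-up
of the origin has coefficient two in $\bD$. We obtain
$$\JN(X,S)\subset\mathfrak m_0^2,\qquad
\JN(S^\nu,\bB)=\bigoplus_{k\geq2}H^0(C,kH).$$
We have $h^0(C,2H)=7$, whereas the quadrics span a space of dimension six.
Hence $\JN(X,S)\cdot\cO_{S^\nu}\ne\JN(S^\nu,\bB)$.
\end{ex}

\begin{ex}[The range $t<1$]\label{ex-small}
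Fix $0<t<1$ and an integer $k\geq1/(1-t)$. On $X=\mathbb C^2$, let
$S=(y=0)$ and $B=(1+\frac1k)(y=x^k)$. Then $B_S=(k+1)[0]$, so
$\cI_t(S,B_S)=(x^{\lceil tk\rceil})$ contains $x^{k-1}$. On the other hand,
$\cI_t(X,S+B)\subset(y-x^k)$, and so $\cI_t(X,S+B)|_S\subset(x^k)$.
\end{ex}

\begin{ex}[Generalized pairs and $t=1$]\label{ex-gen}
Let $X$ be a small Zariski neighborhood of $o=(0,0,0,1)$ in
$$\{x^2+y^3+z^7=0,\ u^2=1-z\}\subset\mathbb C^4.$$
It is \'etale over the surface $x^2+y^3+z^7=0$. The minimal snc resolution
$f\colon Y\to X$ has four exceptional curves, all rational. The curve $E_0$
has $E_0^2=-1$ and meets three disjoint curves $E_2,E_3,E_7$ with
$E_i^2=-i$. The orders of $x,y,z$ along $E_0$ are $21,14,6$. The
exceptional part of the divisor of $z$ is $6E_0+3E_2+2E_3+E_7$.

The curve $S=\{y=-z^2,\ x=uz^3\}\subset X$ is smooth, with local parameter
$z$ at $o$. Therefore its strict transform $S_Y$ meets $E_7$ transversally
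and misses the other $E_i$. Put
$$\Delta_Y=S_Y+8E_0+4E_2+3E_3+2E_7.$$
Then $(K_Y+\Delta_Y)\cdot E_i=0$ for all $i$. So we have a generalized pair
with lc center $S$, and $\bB=2[o]$. Thus $\mathcal J'(S,\bB)=(z)$. Every
section of $\mathcal J'(X,\bD)$ has order at least $7$ along $E_0$, and
hence lies in $(x,y,z^2)$. Therefore
$$\mathcal J'(X,\bD)|_S\subset(z^2)\subsetneq\mathcal J'(S,\bB).$$
\end{ex}

\subsection{Main Theorem:~Restriction to Lc Centers}

\begin{thm}[Restriction Theorem]\label{main}
Let $(X,\bD)$ be a generalized pair. Let $W$ be a union of lc centers with
its reduced structure, and let $\nu\colon Z\to W$ be the normalization.
Let $t>1$.
\begin{itemize}
\item[(1)] We have $\cI_t(X,\bD)|_W=\cO_W\cap\nu_*\cI_t(Z,\bB)$.
\item[(2)] A local section $g$ of $\nu_*\cI_t(Z,\bB)$ belongs to $\cO_W$ if
and only if it has the following property.
\begin{itemize}
\item[$(*)$] If $\eta$ is the generic point of an lc center contained in
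$W$ and lies in the domain of $g$, then $g\in\cO_{W,\eta}$.
\end{itemize}
\item[(3)] We have $\Nlc(Z,\bB)=\nu^{-1}(\Nlc(X,\bD))$.
\end{itemize}
\end{thm}

Theorem \ref{intro1} is the case $t=1+\varepsilon$. We derive Theorem
\ref{main} from the following proposition. Let $W_1,\dots,W_r$ be the
irreducible components of $W$.

\begin{prop}[Extension]\label{ext}
Assume that $X$ is affine. Let $g$ be a regular function on $\nu^{-1}(U)$
that satisfies $(*)$ and is admissible on every $W_i$. Then there is an
admissible regular function $G$ on $X$ with $G|_W=g$.
\end{prop}

Here we treat the case needed for ordinary pairs. The general case is
proved in Section \ref{sec3}.

\begin{proof}[Proof when $-(K_Y+\Delta_Y)$ is $f$-semi-ample]
Choose an lc place $T_i\subset Y$ with center $W_i$, and put $T=\sum T_i$.
The morphism $T_i\to W_i$ factors through $Z$. The pull-back of $g$ to
$T_i$ is regular over $U$, and it is admissible by the definition of
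$A_{W_i}$. By Lemma \ref{snc} it is a section of $\cO_{T_i}(L_Y)$. Every
component of $T_i\cap T_j$ maps onto an lc center contained in $W$. Hence
these sections agree on $T_i\cap T_j$ by $(*)$, and they define
$g_T\in H^0(T,\cO_T(L_Y))$.

Let $\delta$ be the image of $g_T$ in $R^1f_*\cO_Y(L_Y-T)$. Its support
lies in $W$. We have
$$L_Y-T-(K_Y+\{\Delta_Y\}+F_Y-T)=-(K_Y+\Delta_Y).$$
Suppose that $\delta\neq0$. By Theorem \ref{tf} (1), its support contains
the generic point $\eta$ of an lc center. By $(*)$, $g$ lifts to
$\cO_{X,\eta}\subset(f_*\cO_Y(L_Y))_\eta$. So $\delta_\eta=0$, a
contradiction. Hence $g_T$ lifts to $G\in H^0(Y,\cO_Y(L_Y))$. The function
$G$ is admissible by Lemma \ref{snc}, and it is regular on $X$ because
$f_*L_Y\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is affine.
\setcounter{step}{0}

\begin{step}\label{s1}
We show that $\cI_t(X,\bD)|_W\subset\nu_*\cI_t(Z,\bB)$. This step works
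for every $t>0$.

Let $G\in\cI_t(X,\bD)$, and let $T\subset Y$ be an lc place with center
$W_i$. By Lemma \ref{basic}, $G|_T$ is a section of
$\cO_T(-\lceil t\Gamma\rceil)$. Since $(T,B_T-\Gamma|_T)$ is sub lc, we get
$v(G|_T)+tA_T(v)\geq0$ for every valuation $v$ on $T$. Taking the infimum
over $T$ and over the extensions $v$ of a given $w$, we obtain
$w(G|_{W_i})+tA_{W_i}(w)\geq0$.
\end{step}

\begin{step}\label{s2}
Let $g\in H^0(Z,\cI_t(Z,\bB))$ satisfy $(*)$ and vanish on
$\nu^{-1}(\Sigma)$. We show that $g\in\cI_t(X,\bD)|_W$.

Fix a rational number $c$ with $0<c<1-1/t$. Suppose that $g\ne0$ on $W_i$,
and let $w$ be a valuation on $W_i$ centered in $\Sigma$. Then $w(g)>0$,
so
\begin{equation}\label{room}
w(g)+A_{W_i}(w)\geq(1-1/t)\,w(g)>c\,w(g).
\end{equation}
Put $s_0=1$ and $s_{n+1}=1+cs_n$. We construct extensions
$G_n\in\cI_{s_n}(X,\bD)$ of $g$ by induction. Only valuations centered in
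$\Sigma$ have to be checked, since $A_X\geq0$ on all the others. By
\eqref{room}, Proposition \ref{ext} gives $G_0$.

Assume that $G_n$ is given, and put $\mathfrak a=\cI_{s_n}(X,\bD)$. We may
assume that $\mathfrak a\cdot\cO_Y=\cO_Y(-H)$. Since $-H$ is $f$-free,
$\Delta_Y+cH$ defines a generalized pair on $X$. If $(X,\bD)$ is ordinary,
the new pair belongs to the semi-ample case above. The zero set of
$\mathfrak a$ is $\Sigma$, so the new pair has the same non-lc locus and
the same lc places. Its log discrepancy functions are
$$A_X(v)-c\,v(\mathfrak a)\qquad\text{and}\qquad
A_{W_i}(w)-c\,w(\mathfrak a|_{W_i}).$$
Since $G_n\in\mathfrak a$, we have $w(\mathfrak a|_{W_i})\leq w(g)$. By
\eqref{room}, $g$ is admissible for the new pair. Proposition \ref{ext}
gives an extension $G_{n+1}$ such that
$$v(G_{n+1})>-A_X(v)+c\,v(\mathfrak a)\geq-(1+cs_n)A_X(v)$$
for every $v$ centered in $\Sigma$. This completes the induction.

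The numbers $s_n$ increase to $1/(1-c)$, and $1/(1-c)$ increases to $t$ as
$c$ tends to $1-1/t$. By Lemma \ref{basic}, we have $\cI_{s_n}=\cI_t$ for
suitable $c$ and $n$.
\end{step}

\begin{step}\label{s3}
We prove (3). We may assume that $W$ is irreducible. Step \ref{s1} shows
that $\Nlc(Z,\bB)\subset\nu^{-1}(\Sigma)$. Suppose that a closed point
$z\notin\Nlc(Z,\bB)$ lies over a point $x\in\Sigma$.

Choose a non-zero element $g_0$ of the conductor of $W$ that vanishes on
$W\cap\Sigma$. For each $s>1$, choose $u_s\in H^0(Z,\cI_s(Z,\bB))$ with
$u_s(z)\neq0$. Then $g_0u_s\in\cO_W$. By Step \ref{s2}, there is
$G_s\in\cI_s(X,\bD)$ with $G_s|_W=g_0u_s$.

Take a closed point $y\in\Supp\Gamma$ over $x$. By Lemma \ref{basic}, the
order of $f^*G_s$ at $y$ tends to infinity with $s$. By Theorem
\ref{izumi}, for every $k$ we have $G_s\in\mathfrak m_x^k$ when $s\gg0$.
Since $u_s$ is a unit at $z$, we get $g_0\in\bigcap_k\mathfrak m_z^k=0$.
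This is a contradiction.
\end{step}

\begin{step}
By Step \ref{s3}, every section of $\cI_t(Z,\bB)$ vanishes on
$\nu^{-1}(\Sigma)$. By Step \ref{s2}, every such section that satisfies
$(*)$ lies in $\cI_t(X,\bD)|_W$. Together with Step \ref{s1}, this proves
(1) and (2).\qedhere
\end{step}
\end{proof}

For ordinary pairs, the injectivity theorem gives the end point of the
range.

\begin{prop}\label{end}
If $(X,\bD)$ is ordinary, then Theorem \ref{main} {\em(1)} also holds for
$t=1$.
\end{prop}

\begin{proof}
One inclusion is Step \ref{s1} above. For the other, let $X$ be affine,
and let $G$ be a regular function on $X$ with $G|_W\in\nu_*\cI_1(Z,\bB)$.
Let $T=\sum T_i$ be as in the proof of Proposition \ref{ext}. Put
$E=\lceil-\Delta_Y^{<1}\rceil$ and $N=\lceil\Gamma\rceil$, so that
$f_*\cO_Y(E-N)=\cI_1(X,\bD)$.

If $d_j>1$, then $G|_{T_i}$ has order at least $d_j-1$ along each component
of $T_i\cap D_j$. Hence $G|_T$ is a section of $\cO_T(E-N)$. The
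obstruction to lifting it lies in the kernel of
$$R^1f_*\cO_Y(E-N-T)\to R^1f_*\cO_Y(E-T),$$
because $G$ is a section of $\cO_Y(E)$. The divisor
$\Theta=\Delta_Y+E-N-T$ is a boundary whose support contains $\Supp N$,
and $E-N-T\sim_{\mathbb R,f}K_Y+\Theta$. So the kernel is zero by Theorem
\ref{tf} (3).
\end{proof}

Theorem \ref{intro2} follows from Theorem \ref{main}, Proposition
\ref{end}, and Examples \ref{ex-small} and \ref{ex-gen}. Theorem
\ref{main} (2) fails at $t=1$ even for ordinary pairs. Indeed, for
$S=(y^2=x^3)\subset\mathbb C^2$ we have $S^\nu=\Spec\mathbb C[s]$ and
$\bB=2[0]$. The only lc center is $S$, but
$\cI_1(S^\nu,\bB)=(s)\not\subset\cO_S$.

\subsection{Direct Consequences}

First, Theorem \ref{main} removes the normality assumption from Theorem
\ref{fujino}.

\begin{cor}
Let $(X,S+B)$ be an ordinary pair, where $S$ is reduced and has no
component in common with $B$. Let $B_{S^\nu}$ be the different on the
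normalization. Then
$$\JN(X,S+B)|_S=\cO_S\cap\nu_*\JN(S^\nu,B_{S^\nu}).$$
\end{cor}

The next statement is a non-lc counterpart of results of \cite{E} and
\cite{FL} on non-klt ideals.

\begin{cor}
Assume that $W$ is normal at the generic point of every lc center that it
contains. Then
$$\JN(X,\bD)|_W=\nu_*\JN(Z,\bB).$$
In particular, $\JN(Z,\bB)$ is contained in the conductor of $W$.
\end{cor}

\begin{proof}
Condition $(*)$ holds automatically.
\end{proof}

\begin{cor}[Extension of sections]
Let $(X,\Delta)$ be an ordinary pair and $\pi\colon X\to X'$ a projective
morphism. Let $H$ be a Cartier divisor such that $H-(K_X+\Delta)$ is
$\pi$-ample. Then the restriction map
$$\pi_*\bigl(\JN(X,\Delta)\otimes\cO_X(H)\bigr)\to
\pi_*\bigl((\cO_W\cap\nu_*\JN(Z,\bB))\otimes\cO_X(H)\bigr)$$
is surjective.
\end{cor}

\begin{proof}
Sections of $\JN(X,\Delta)$ vanish on $\Sigma$, so
$\JN(X,\Delta)=f_*\cO_Y(L_Y)$. With $T$ as above, the surjection onto
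$\cO_W\cap\nu_*\JN(Z,\bB)$ has kernel $f_*\cO_Y(L_Y-T)$. Its twist by $H$
is $\pi_*$-acyclic by Theorem \ref{tf} (2).
\end{proof}

\section{Extension on Generalized Pairs}\label{sec3}

In this section we prove Proposition \ref{ext} and Theorem \ref{adj} in
general. We do not use Theorem \ref{main}.

\subsection{Dlt Models}

Let $h\colon V\to S$ be a projective morphism with $V$ smooth and
$h_*\cO_V=\cO_S$. Let $B=\Theta-E$ be a subboundary with snc support, where
$\Theta$ and $E$ are effective without common components. Assume that
$M=-(K_V+B)$ is $h$-nef, and let $\bM$ be its Cartier closure. In this
subsection we also assume the following conditions.
\begin{itemize}
\item[(a)] Over some non-empty open subset of $S$, the divisor $E$ is
contracted by a birational $S$-morphism from $V$ to a normal variety
projective over that subset.
\item[(b)] Every prime divisor on $S$ is the image of a prime divisor on
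$V$ that is not a component of $E$.
\end{itemize}
For example, they hold for $(Y,\Delta_Y)$ over $U$. The next lemma is a
standard use of very exceptional divisors (cf.~\cite{B1} and \cite{FG}).

\begin{lem}\label{dlt}
There is a birational contraction $V\dashrightarrow V^m$ over $S$ that
contracts $E$ and is an open immersion on $V\setminus\Supp E$. The pair
$(V^m,\Theta^m+\bM)$ is $\mathbb Q$-factorial generalized dlt, and
$K_{V^m}+\Theta^m+\bM_{V^m}=0$. Its lc centers are the birational
transforms $T^m$ of the strata $T$ of $B^{=1}$. Each $T^m$ is normal, and
the crepant transform of $B_T$ on $T^m$ is effective.
\end{lem}

\begin{proof}
We have $K_V+\Theta+M=E$. We run a minimal model program for this divisor
over $S$ with scaling of an ample divisor $H$ (see \cite[Section 4]{BZ}).
By \cite{BCHM}, either it terminates or the scaling numbers $\lambda_i$
tend to zero. In the first case we take the last $\lambda_i$ to be zero.
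Only curves in the transform of $E$ are contracted, so
$V\setminus\Supp E$ is untouched.

Let $p$ and $q$ be the morphisms from a common resolution to $V$ and to
the $i$-th model. Write
$$p^*(E+\lambda_iH)=q^*(E_i+\lambda_iH_i)+N_i,$$
where $E_i+\lambda_iH_i$ is nef over $S$ and $N_i\geq0$ is
$q$-exceptional. Since $N_i-p^*E$ is $q$-nef, the negativity lemma gives
$N_i\leq p^*E$. The divisor $E+\lambda_iH-p_*N_i$ lies in the closed
movable cone of $V$ over $S$. Passing to a limit, we find a divisor $E^*$
in this cone with $0\leq E^*\leq E$. Its support contains every component
of $E$ that is never contracted. We apply Theorem \ref{neg} twice. By (a),
$E^*$ is vertical over $S$, and then $E^*=0$ by (b). So $E$ is contracted
after finitely many steps.

The resulting pair is crepant to $(V,B)$. The centers on $V$ of its lc
places are the strata of $B^{=1}$, and none of them lies in $\Supp E$.
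Hence it is generalized dlt with the stated lc centers. The last assertion
is generalized dlt adjunction (see \cite[Remark 4.8]{BZ} and
\cite[Section 2]{FS}).
\end{proof}

Let $D\subsetneq S$ be the image of a stratum of $B^{=1}$. Let $s$ be its
generic point, and put $k=\mathbb C(D)$. For a stratum $T$ with $h(T)=D$,
let $k_T$ be the algebraic closure of $k$ in $\mathbb C(T)$. A {\em marked
stratum over} $D$ is such a $T$ together with a $k$-embedding
$\iota\colon k_T\to\bar k$. We write $(T',\iota')\leq(T,\iota)$ if
$T'\subset T$ and $\iota'$ restricts to $\iota$ under the natural inclusion
$k_T\subset k_{T'}$.

\begin{lem}\label{link}
{\em(1)} Let $T$ be a stratum of $B^{=1}$. Let $T\to S_1\to S$ be a
factorization of $h|_T$, with $T\to S_1$ surjective and $S_1\to S$ finite.
Then every point $s_1\in S_1$ over $s$ is the image of the generic point
of a stratum contained in $T$.

{\em(2)} Any two marked strata over $D$ are joined by a chain of marked
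strata over $D$ in which consecutive members are comparable.
\end{lem}

\begin{proof}
By Lemma \ref{dlt}, we may work on $V^m$. Note that $T^m$ maps to $S_1$,
since it is normal. Let $k'\subset\bar k$ be a finite Galois extension of
$k$ that splits the fields attached to all the strata with image $D$. Take
a connected \'etale neighborhood $(S',s')\to(S,s)$ with residue field
$k'$. We can arrange that each connected component of $S_1\times_SS'$ has
at most one point over $s'$.

The base change of $V^m$ to $S'$ is generalized dlt and has connected
fibers. Its lc centers are the components of the pull-backs of the lc
centers of $V^m$. One of them has image $\overline{\{s'\}}$. By Theorem
\ref{p1}, every lc center that is minimal among those whose image contains
$s'$ has image $\overline{\{s'\}}$.

For (1), choose a point $s_1'$ over $(s_1,s')$ and a component of
$T^m\times_SS'$ whose image contains $s_1'$. This component contains a
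minimal lc center as above. The generic point of that center maps to $s'$,
and hence to $s_1'$. Its image in $V^m$ is the generic point of the
required stratum.

The lc centers with image $\overline{\{s'\}}$, ordered by inclusion,
correspond to the marked strata over $D$. Each of them contains a minimal
one. So (2) also follows from Theorem \ref{p1}.
\end{proof}

\subsection{Adjunction}

We return to the generalized pair $(X,\bD)$.

\begin{prop}\label{disc}
Let $C$ be an lc center.
\begin{itemize}
\item[(1)] If $V$ is a stratum of $F_Y$ with $f(V)=C$, then $A_{V/C}=A_C$.
\item[(2)] There are a projective resolution $p\colon C'\to C$ and a
prepared pair $(C',B_{C'})$ such that $A_C=A_{C',B_{C'}}$ and
$-(K_{C'}+B_{C'})$ is $p$-nef. The push-forward of $B_{C'}$ to $C^\nu$ is
effective over $U$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\dim C>0$. Put $k=\mathbb C(C)$. For a stratum $V$
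with image $C$, let $C_V$ be the normalization of $C$ in $k_V$. Let $V^m$
be the birational model of $V$ over $U$ obtained by applying Lemma
\ref{dlt} to $f^{-1}(U)\to U$. The crepant transform of $B_V$ on $V^m$ is
effective.
\setcounter{step}{0}

\begin{step}\label{d1}
Let $V'\subset V$ be strata with image $C$. Let $w'$ be a valuation on
$C_{V'}$, and let $w$ be its restriction to $k_V$. We show that
$A_{V'/C_{V'}}(w')=A_{V/C_V}(w)$.

We may assume that $V'$ is a divisor on $V$. After scaling, $w=\ord_P$ for
a prime divisor $P$ on a resolution $S$ of $C_V$. Put
$\alpha=A_{V/C_V}(w)$. Take a resolution $\tilde V\to V$ with a morphism
$h\colon\tilde V\to S$, such that $\tilde V$ dominates $V^m$ over $U$ and
$\Supp B_{\tilde V}\cup h^{-1}(P)$ is snc. Here $B_{\tilde V}$ is the
crepant pull-back. Put
$$B=B_{\tilde V}+\alpha h^*P.$$
We shrink $S$ around the generic point of $P$. Then $B$ is a subboundary,
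all its vertical components dominate $P$, and one of them has coefficient
one. Thus (b) holds for $(\tilde V,B)\to S$, and the morphism to $V^m$
gives (a).

Let $\tilde V'$ be the strict transform of $V'$, and let $S_1$ be the
normalization of $S$ in $k_{V'}$. The center of $w'$ on $S_1$ is a prime
divisor over $P$. By Lemma \ref{link} (1), it is the image of a stratum of
$B^{=1}$ contained in $\tilde V'$. Hence
$(\tilde V',B_{\tilde V'}+\alpha h^*P|_{\tilde V'})$ is sub lc, and some
valuation extending $w'$ has log discrepancy zero for it. Since $w'(P)=1$,
this means that $A_{V'/C_{V'}}(w')=\alpha$.
\end{step}

\begin{step}
Let $w$ be a valuation on $C$, and fix an extension $\bar w$ to $\bar k$.
By Step \ref{d1} and Lemma \ref{link} (2), the number
$A_{V/C_V}(\bar w\circ\iota)$ is the same for all marked strata $(V,\iota)$
over $C$. Every extension of $w$ to $k_V$ has the form $\bar w\circ\iota$.
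So this number equals $A_{V/C}(w)$ for every $V$. The model $Y$ contains an
lc place with center $C$, and any two such places lie on a common model.
Hence the number is $A_C(w)$. This proves (1), together with
\begin{equation}\label{inv}
A_{V/C_V}(w')=A_C(w'|_k)\quad\text{for every valuation $w'$ on $C_V$.}
\end{equation}
\end{step}

\begin{step}
We prove (2). Extend $V^m$ to a normal variety projective over $C_V$. We
equip it with the crepant transform of $B_V$ and with the nef part
$-(K_V+B_V)$. Let $\bB'$ be the discriminant b-divisor on $C_V$; it is
given by $A_{V/C_V}$. By Theorem \ref{cbf}, $\mathbf K+\bB'$ descends to a
model of $C_V$, on which its negative is nef over $C_V$. By \eqref{inv}
and the Hurwitz formula, $\mathbf K+\bB'$ is the pull-back of
$\mathbf K+\bB$.

By flattening, there is a resolution $C'\to C$ whose normalization in
$k_V$ dominates that model. Pull-back by a finite surjective morphism is
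injective on $\mathbb R$-divisors and detects nefness. Hence
$\mathbf K+\bB$ descends to $C'$, and $-(K_{C'}+B_{C'})$ is nef over $C$.
Since $A_C\geq0$ over $U$, further blow-ups make $(C',B_{C'})$ prepared.

Finally, a prime divisor $P$ on $C^\nu$ meeting the inverse image of $U$ is
dominated by a prime divisor $P'$ on $V^m$. We have $A_V(\ord_{P'})\leq1$
and $\ord_{P'}|_k=m\ord_P$ with $m\geq1$. Hence $A_C(\ord_P)\leq1$.\qedhere
\end{step}
\end{proof}

For $C=X$ we put $(C',B_{C'})=(Y,\Delta_Y)$. The next lemma compares
adjunction in two stages with adjunction in one stage.

\begin{lem}\label{two}
Let $C$ be $X$ or an lc center.
\begin{itemize}
\item[(1)] Every stratum of $F_{C'}$ maps onto an lc center properly
contained in $C$.
\item[(2)] Let $\xi\in C^\nu$ lie over the generic point of an lc center
properly contained in $C$. Then $\xi$ is in the image of $F_{C'}$.
\item[(3)] Let $F$ be a component of $F_{C'}$ with image $D$. Let $P$ be a
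component of $p^{-1}(\Sigma)$ and $Q$ a component of $F\cap P$. Regard
$\ord_Q$ as a valuation on $F$. Then
$$A_D(\ord_Q|_{\mathbb C(D)})\leq A_C(\ord_P).$$
\end{itemize}
\end{lem}

\begin{proof}
For $C=X$ all three assertions follow from the definitions. So let $C$ be
an lc center, and let $T\subset Y$ be an lc place with center $C$. Then
$A_C=A_{T/C}$.

A stratum of $F_{C'}$ is the center of some $w$ with $A_C(w)=0$. This $w$
extends to some $v$ with $A_T(v)=0$, and the center of $v$ is a stratum of
$F_Y$. This proves (1).

In (2), Lemma \ref{link} (1) gives a stratum $V\subsetneq T$ whose generic
point maps to $\xi$. Choose $v$ with center $V$ and $A_T(v)=0$. Its
restriction $w$ to $\mathbb C(C)$ satisfies $A_C(w)=0$. Hence the center
of $w$ on $C'$ lies in $F_{C'}$, and (2) follows.

For (3), put $a=A_C(\ord_P)$. Take a resolution $\tilde T\to T$ with a
morphism $h\colon\tilde T\to C'$ such that
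$\Supp B_{\tilde T}\cup h^{-1}(F\cup P)$ is snc. Near the generic point of
$Q$ we have $B_{C'}+aP=F+P$. Since $A_C=A_{T/C}$, the divisor
$B=B_{\tilde T}+ah^*P$ is a subboundary over a neighborhood of that point.

Let $n$ be an integer larger than every coefficient of $h^*F$. Let $w$ be
the monomial valuation with center $Q$ such that $w(F)=n$ and $w(P)=1$.
Then $A_C(w)=a$, so $w$ has an extension $v$ with $A_T(v)=a$. This means
that $A_{\tilde T,B}(v)=0$. Hence the center $\Lambda$ of $v$ is a stratum
of $B^{=1}$, cut out by components $E_1,\dots,E_m$. By the snc condition,
no other component of $h^{-1}(F\cup P)$ contains $\Lambda$. Let $\sigma_j$
and $\pi_j$ be the coefficients of $E_j$ in $h^*F$ and $h^*P$. Then
$$n=\sum\sigma_jv(E_j),\qquad1=\sum\pi_jv(E_j).$$
By the choice of $n$, there is $j$ with $\sigma_j>0$ and $\pi_j=0$. There
is also $l$ with $\pi_l>0$.

The divisor $V=E_j$ has coefficient one in $B_{\tilde T}$. Its image
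contains $Q$, lies in $F$, and does not lie in $P$. So $h(V)=F$. Let $R$ be
the component of $V\cap E_l$ containing $\Lambda$. Then $h(R)=Q$, and
$$\ord_R|_{\mathbb C(F)}=\pi_l\ord_Q,\qquad A_V(\ord_R)=a\pi_l.$$
Therefore $A_{V/D}(\ord_Q|_{\mathbb C(D)})\leq a$.

By \cite[Lemma 2.45]{KM}, the divisor $V$ over $T$ is extracted by
repeatedly blowing up its center. At each stage this center is a stratum
of the ambient pair, and we blow it up in the ambient variety. Thus
$(V,B_V)$ is crepant birational to a stratum on a higher model of $Y$. By
Proposition \ref{disc} (1), we have $A_{V/D}=A_D$.
\end{proof}

\subsection{Proof of the Extension Theorem}

\begin{proof}[Proof of Proposition \ref{ext}]
In this proof we count $X$ among the lc centers. Let $\mathcal C$ be a set
of lc centers that is closed under passing to smaller lc centers. A {\em
system} on $\mathcal C$ is a collection of functions $g_D\in\mathbb C(D)$,
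for $D\in\mathcal C$, with the following properties.
\begin{itemize}
\item[(i)] The function $g_D$ is admissible, and it is regular on $D^\nu$
over $U$.
\item[(ii)] If $D'\subset D$, then $g_D$ takes the value $g_{D'}$ at every
point of $D^\nu$ over the generic point of $D'$.
\end{itemize}
\setcounter{step}{0}

\begin{step}
We construct a system on the set of lc centers contained in $W$. By $(*)$,
we can define $g_D$ as the value of $g$ at the generic point of $D$, and
(ii) holds. Over $U$ the function $g$ is integral over $\cO_W$. So $g_D$
is integral over $\cO_D$, and hence regular on $D^\nu$, over $U$.

Choose $W_i\supset D$ and an lc place $T\subset Y$ with center $W_i$. By
Lemma \ref{link} (1), $T$ contains a stratum $V$ with image $D$. By Lemma
\ref{snc}, $g$ is a section of $\cO_T(L_T)$. Its restriction $g_D$ to $V$
is a section of $\cO_V(L_V)$, and so is admissible on $V$. Since
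$A_D=A_{V/D}$ and the infimum defining $A_{V/D}$ is attained, $g_D$ is
admissible on $D$.
\end{step}

\begin{step}\label{e2}
Suppose that a system on $\mathcal C$ is given. Let $C$ be minimal among
the lc centers not in $\mathcal C$. We extend the system to
$\mathcal C\cup\{C\}$.

Let $F$ be a component of $F_{C'}$. Its image $D$ is in $\mathcal C$ by
Lemma \ref{two} (1). Let $u_F$ be the pull-back of $g_D$ by $F\to D^\nu$.
It is regular over $U$. For $P$ and $Q$ as in Lemma \ref{two} (3), we have
$$\ord_Q(u_F)>-A_D(\ord_Q|_{\mathbb C(D)})\geq-A_C(\ord_P).$$
The right hand side is the coefficient of $P$ in $B_{C'}$ minus one. Hence
$u_F$ is a section of $\cO_F(L_{C'})$. By Lemma \ref{two} (1) and (ii),
these sections agree on the pairwise intersections of the components. So
they define a section $u$ of $\cO_{F_{C'}}(L_{C'})$.

We have
$$L_{C'}-F_{C'}-(K_{C'}+\{B_{C'}\})=-(K_{C'}+B_{C'}).$$
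This divisor is $p$-nef, $p$ is birational, and $C$ is affine. By the
Kawamata--Viehweg vanishing theorem,
$H^1(C',\cO_{C'}(L_{C'}-F_{C'}))=0$. Thus $u$ lifts to a section $g_C$ of
$\cO_{C'}(L_{C'})$.

The function $g_C$ is admissible by Lemma \ref{snc}. Over $U$, the divisor
$L_{C'}$ is exceptional over $C^\nu$ by Proposition \ref{disc} (2). So
$g_C$ is regular on $C^\nu$ over $U$, and (i) holds. Let $\xi\in C^\nu$ lie
over the generic point of an lc center $D'\subsetneq C$. By Lemma
\ref{two} (2), $\xi$ is the image of a point $\zeta$ of some component
$F$. By (ii) for the image of $F$, we get $g_C(\xi)=u_F(\zeta)=g_{D'}$. So
(ii) holds for $C$.
\end{step}

Repeating Step \ref{e2}, we reach $C=X$. The function $G=g_X$ is
admissible and regular on $U$, and it restricts to $g$ on every $W_i$. If
$P\subset\Sigma$ is a prime divisor on $X$, then
$\ord_PG>-A_X(\ord_P)\geq-1$. Hence $G$ is regular on $X$.
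\end{proof}

\begin{proof}[Proof of Theorem \ref{adj}]
By Proposition \ref{disc} (2), it remains to exclude a prime divisor
$P\subset C^\nu$ over $\Sigma$ with negative coefficient in $\bB$. An lc
center properly contained in $C$ cannot contain the image of $P$, since it
would then equal that image and lie in $\Sigma$. After shrinking, we may
therefore assume that $X$ is affine and that $C$ contains no other lc
center. Then $\cO_{C'}(L_{C'})$ has a section $g$ with a pole along $P$.
It is admissible, it is regular on $C^\nu$ over $U$, and it satisfies
$(*)$ trivially. By Proposition \ref{ext} it is regular, a contradiction.
\end{proof}

\section{Appendix}\label{sec4}

\subsection{Cohomological Results and Izumi's Theorem}

The following results are due to Ambro and Fujino. For (1) and (2), see
\cite[Theorem 6.3]{F2} or the appendix of \cite{F1}. Part (3) is the
relative form of the injectivity theorem of \cite{A}; see
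\cite[Section 6]{F3}.

\begin{thm}\label{tf}
Let $f\colon Y\to X$ be a projective morphism with $Y$ smooth. Let $\Theta$
be a boundary $\mathbb R$-divisor with snc support and $L$ a Cartier
divisor on $Y$. Put $M=L-(K_Y+\Theta)$.
\begin{itemize}
\item[(1)] If $M$ is $f$-semi-ample, then the support of a non-zero local
section of $R^qf_*\cO_Y(L)$ contains the image of $Y$ or of a stratum of
$\Theta^{=1}$.
\item[(2)] If $\pi\colon X\to X'$ is projective and
$M\sim_{\mathbb R}f^*H$ with $H$ $\pi$-ample, then
$R^p\pi_*R^qf_*\cO_Y(L)=0$ for $p>0$.
\item[(3)] If $M\sim_{\mathbb R,f}0$ and $N$ is an effective divisor with
$\Supp N\subset\Supp\Theta$, then $R^qf_*\cO_Y(L)\to R^qf_*\cO_Y(L+N)$ is
injective.
\end{itemize}
\end{thm}

\begin{thm}[Izumi, see \cite{R}]\label{izumi}
Let $x$ be a closed point of a normal variety $X$, and let $v$ be a
divisorial valuation with center $x$. Then there is a constant $c$ such
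that $v(G)\leq c\cdot\max\{k\mid G\in\mathfrak m_x^k\}$ for every non-zero
$G\in\cO_{X,x}$.
\end{thm}

\subsection{Results on Generalized Pairs}

These results are used only in Section \ref{sec3}. The first is a special
case of \cite[Lemma 3.3]{B1}.

\begin{thm}[Negativity]\label{neg}
Let $h\colon V\to S$ be a projective morphism with $V$ smooth and
$h_*\cO_V=\cO_S$. Let $E\geq0$ be a vertical $\mathbb R$-divisor in the
closed movable cone of $V$ over $S$. If every prime divisor on $S$ is the
image of a prime divisor that is not a component of $E$, then $E=0$.
\end{thm}

In the next two theorems, $h\colon V\to S$ is a projective morphism of
normal varieties with $h_*\cO_V=\cO_S$. Moreover, $(V,B+\bM)$ is a
generalized sub-pair in the sense of \cite{BZ} and \cite{FS}, with $\bM$
nef over $S$ and $K_V+B+\bM_V\sim_{\mathbb R,h}0$.

\begin{thm}[$\mathbb P^1$-links]\label{p1}
Assume that $(V,B+\bM)$ is generalized dlt, and let $s\in S$ be a point,
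not necessarily closed. Among the lc centers whose image contains $s$, any
two minimal ones are $\mathbb P^1$-linked. In particular, they have the
same image. If this image is not $S$, they are joined by a chain of lc
centers with this image in which consecutive members are nested.
\end{thm}

This is due to Koll\'ar \cite{Ko} for ordinary pairs, and it is
\cite[Theorem 1.4]{FS} for rational coefficients. For real coefficients and
arbitrary nef parts it rests on Birkar's connectedness theorem \cite{B2};
see \cite[Section 3]{LX} and \cite{CHLX}.

\begin{thm}[Canonical bundle formula]\label{cbf}
Assume that, over the generic point of $S$, the divisor $B$ is effective
and $(V,B+\bM)$ is generalized lc. Let $\bB$ be the discriminant b-divisor
on $S$, defined by generalized log canonical thresholds. Then
$\mathbf K+\bB$ descends to a projective birational model $S'\to S$, and
the moduli part is nef over $S$. Equivalently, $-(K_{S'}+B_{S'})$ is nef
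over $S$.
\end{thm}

See \cite{Fi} and \cite[Section 2]{FS} for rational coefficients, and
\cite[Section 11]{CHLX} for the general case.

\end{document}
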